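# Exact persistence of the random acceleration process under partial resetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a randomly accelerated particle near an absorbing wall when its position is reset to $x_0$ and its velocity is left untouched. For Poissonian resetting, Singh observed in simulations that the survival probability decays as $\mathcal A/\sqrt t$. We prove this law and show that, for independent waiting times between resets, it holds if and only if their mean is finite. For Poissonian resetting at rate $r$, we obtain $\mathcal A$ in closed form for $x_0=0$ and as a convergent series for $x_0>0$. In the latter case $\mathcal A$ diverges as $r^{-1/4}$ at small rates and as $r/\ln r$ at large rates, with explicit constants. When the waiting times have a power-law tail of index $0<\beta<1$, the survival probability decays with a new exponent $\theta(\beta)$. We determine this exponent exactly. It varies continuously between $1/4$ and $1/2$ and does not depend on $x_0$.

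## 1. Introduction

Stochastic resetting returns a random motion to a prescribed state at random times. For a diffusing particle it creates a stationary state and makes the mean first passage time finite [1, 2], and the outcome depends strongly on the tail of the waiting times [3]. Most exact first passage results in this field rest on a renewal equation, which closes because each reset erases the past. This fails when the particle carries a second variable, such as a velocity, that is not reset [4].

The random acceleration process (RAP) is the simplest example. Singh [5] solved its first passage problem when position and velocity are both reset. For *partial resetting*, where only the position is reset, the renewal equation did not close, and the decay $\mathcal A/\sqrt t$ was read off from simulations. Later work has treated the RAP in a finite interval numerically [6], velocity resetting [7], and displacement statistics of inertial active particles [8]. For the related active Ornstein–Uhlenbeck particle, first passage under position-only resetting is listed as open in [9]. We know of no derivation of Singh's law or of its amplitude, and of no result on this problem for other waiting times.

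In this paper the position $X_t$ and velocity $V_t$ start from $(x_0,v_0)$ and obey, between resets,

$$\dot V_t=\eta(t),\qquad \dot X_t=V_t,\qquad \langle\eta(t)\eta(t')\rangle=2\delta(t-t'),\tag{1}$$

where $\eta$ is centred Gaussian white noise. Resets occur at the times $t_n=\tau_1+\dots+\tau_n$, with $t_0=0$. The $\tau_n$ are independent copies of a positive random variable $\tau$, independent of $\eta$, and we write $S(t)=\mathbb P(\tau>t)$. Thus

$$X_t=x_0+\int_{t_n}^tV_u\,du,\qquad t_n\le t<t_{n+1}.\tag{2}$$

The particle is absorbed at $T=\inf\{t:X_t<0\}$, and its survival probability is $\mathcal Q(t)=\mathbb P(T>t)$. We assume that either $x_0>0$, or $x_0=0$ and $v_0>0$. We prove three results.

**(i) Finite mean.** If $\mathbb E\tau<\infty$, then

$$\lim_{t\to\infty}\sqrt t\,\mathcal Q(t)=\mathcal A=\frac{v_0+\mathbb E|V_T|}{\sqrt\pi},\qquad 0<\mathcal A<\infty.\tag{3}$$

If $\mathbb E\tau=\infty$, then $\sqrt t\,\mathcal Q(t)\to\infty$.

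**(ii) Poissonian resetting.** For $S(t)=e^{-rt}$, the amplitude is given by Eqs. (16) and (18) when $x_0=0$, and by the series (19) when $x_0>0$. Its limits at small and large $r$ are given in Eq. (20).

**(iii) Power-law waiting times.** Let $S(t)=t^{-\beta}\ell(t)$, with $0<\beta<1$ and $\ell$ slowly varying. Then

$$\mathcal Q(t)=t^{-\theta+o(1)},\qquad \tfrac14<\theta<\tfrac12,\tag{4}$$

where $\theta$ is the unique solution in the range $\beta/2<\theta<\min(\tfrac12,\beta+\tfrac14)$ of

$$\cot\pi\beta=\Phi(2\beta-2\theta).\tag{5}$$

Here

$$\Phi(z)=\frac{\cos\pi z-R(z)}{\sin\pi z},\qquad R(z)=\frac2\pi\int_0^\infty\frac{(2+3u^2)^{-z}}{1+u^2}\,du,\tag{6}$$

and $\Phi(0)$ is defined by continuity.

Continuously varying exponents are known for the RAP with a partially absorbing or inelastic wall [10]. In Eq. (5) the wall is perfectly absorbing, and the variation comes from the resetting.

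Section 2 collects what we need about the RAP without resetting. Results (i), (ii) and (iii) are derived in secs. 3.1, 3.2 and 3.3, and sec. 4 concludes. The longer estimates are in the appendices. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $v^\pm=\max(\pm v,0)$.

## 2. Random acceleration process in absence of resetting

Let $T_0$ be the first passage time for Eq. (1) alone, and let $\mathbb P_{x,v}$ refer to a start from $(x,v)$. The dynamics is invariant under $(x,v,t)\to(b^3x,bv,b^2t)$. For $x>0$, or $x=0$ and $v>0$, it is known [11, 12] that

$$\mathbb P_{x,v}(T_0>t)\sim C(x,v)\,t^{-1/4},\qquad 0<C(x,v)<\infty.\tag{7}$$

The second ingredient is the function

$$\chi(x,v):=\mathbb E_{x,v}\big[e^{-T_0+V_{T_0}}\big]=\frac1{\sqrt\pi}\int_0^\infty\frac{dF}{F^{7/6}}\,e^{-Fx-\frac{2}{3F}}\,\mathrm{Ai}\big(F^{1/3}v+F^{-2/3}\big).\tag{8}$$

At the wall it reduces to

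$$\chi(0,v)=e^{v}\,\mathrm{erfc}\sqrt{3v^+}.\tag{9}$$

By Girsanov's theorem, $e^{-v}\chi$ is the probability that a particle pushed away from the wall by a constant force ever reaches it. In that form these formulas are due to Burkhardt [13]. Appendix A gives a short derivation in our units.

Now let $f$ vanish for $v\le0$ and grow at most polynomially. The resolvent of the free velocity is

$$Gf(v)=\frac12\int_0^\infty e^{-|v-w|}f(w)\,dw,$$

and it equals $e^vGf(0)$ for $v\le0$. Since $V_{T_0}\le0$, the strong Markov property at $T_0$ gives

$$\mathbb E_{x,v}\int_0^{T_0}e^{-t}f(V_t)\,dt=Gf(v)-Gf(0)\,\chi(x,v).\tag{10}$$

On such functions the wall is therefore a rank-one perturbation. This is the source of the exact formulas below.

We also need the limit

$$\mathcal H(x,v):=\lim_{r\to0}\frac{1-\chi(r^{3/2}x,r^{1/2}v)}{r^{1/4}}=\frac1{\sqrt\pi}\int_0^\infty\frac{dk}{k^{7/6}}\Big[\mathrm{Ai}(0)-e^{-kx}\mathrm{Ai}(k^{1/3}v)\Big],\tag{11}$$

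which is also derived in Appendix A. It is positive wherever Eq. (7) applies, and $\mathcal H(0,v)=2\sqrt{3v^+/\pi}$.

## 3. Survival probability in presence of partial resetting

The velocities $W_n=V_{t_n}$ at the resets form a symmetric random walk. Let $\mathcal S_n$ be the event that the particle survives the first $n$ intervals. The walk killed at absorption is a Markov chain with transition operator

$$Kf(v)=\mathbb E_{x_0,v}\big[f(V_\tau);\,T_0>\tau\big].\tag{12}$$

We use two elementary facts repeatedly. For fixed noise and reset times, $T$ and $T_0$ are nondecreasing in $x_0$ and $v_0$. Also, absorption is impossible while the velocity is positive.

With positive probability, $\mathcal S_1$ occurs and $W_1\ge1$. The velocity then stays positive for a further time $t$ with probability at least $\mathrm{erf}(1/\sqrt{4t})$. Hence $\mathcal Q(t)\ge c/\sqrt t$ at large $t$, and the mean first passage time is infinite for every law of $\tau$.

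### 3.1. When the mean waiting time is finite

Let $m=\sup_{t\le T}V_t^-$. In Appendix B we show that $\mathbb E\tau<\infty$ implies $T<\infty$ almost surely and

$$\mathbb E\,m\le C(1+|v_0|),\tag{13}$$

with $C$ independent of $v_0$. Given this bound, Eq. (3) follows from a Tauberian argument for martingales, due to Novikov and to Elworthy, Li and Yor [14], which we spell out.

Fix $\epsilon>0$. For small $s>0$, let $T'$ be the smaller of $T$ and the time at which $V$ first hits $-\epsilon/\sqrt s$. The martingale $e^{-\sqrt sV_t-st}$ is bounded by $e^\epsilon$ up to $T'$, and $V_{T'}\le0$. Optional stopping gives

$$\mathbb E\Big[(1-e^{-sT'})\,e^{\sqrt s|V_{T'}|}\Big]=\mathbb E\,e^{\sqrt s|V_{T'}|}-e^{-\sqrt sv_0}=\sqrt s\,\big(v_0+\mathbb E|V_T|+o(1)\big).\tag{14}$$

The last step is dominated convergence, with the bound $(e^{\sqrt s|V_{T'}|}-1)/\sqrt s\le e^\epsilon m$.

The factor $e^{\sqrt s|V_{T'}|}$ lies between $1$ and $e^\epsilon$. Moreover $\mathbb P(T'\ne T)\le\mathbb P(m\ge\epsilon/\sqrt s)=o(\sqrt s)$, because $m$ is integrable. Letting $s\to0$ and then $\epsilon\to0$, we find

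$$\int_0^\infty e^{-st}\mathcal Q(t)\,dt=\frac{\mathbb E[1-e^{-sT}]}{s}\sim\frac{v_0+\mathbb E|V_T|}{\sqrt s}.\tag{15}$$

The constant is positive because $\mathcal Q\ge c/\sqrt t$. Since $\mathcal Q$ is monotone, Karamata's Tauberian theorem [15] gives Eq. (3). The converse for $\mathbb E\tau=\infty$ is proved in Appendix B.

Equation (3) says that, at large times, the particle survives like a Brownian velocity absorbed at the effective level $-\mathbb E|V_T|$.

### 3.2. When the resetting is Poissonian

Take $S(t)=e^{-rt}$. By scaling,

$$\mathcal A=\frac{h_a(y)}{\sqrt{\pi r}},\qquad a=r^{3/2}x_0,\qquad y=r^{1/2}v_0,\tag{16}$$

where $h_a(y)=y+\mathbb E|V_T|$ is computed with unit rate, reset position $a$ and initial velocity $y$. We write $K_a$ for the corresponding operator (12). It is the left side of Eq. (10) with $x=a$.

Optional stopping gives $y=\mathbb E\,V_{T_0\wedge\tau}$. Combining this with the Markov property at the first reset, we get

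$$h_a=K_ah_a.\tag{17}$$

The difference $h_a(y)-y$ is bounded for $y>0$. Indeed, absorption cannot occur before $V$ first vanishes. The next reset follows after an exponential time, during which the oscillation of $V$ has finite mean, and Eq. (13) applies from that reset on. By the monotonicity of $T$, the same argument gives a bound that is uniform in $a\le1$.

*Resetting to the wall.* For $a=0$ we have $h_0(y)=0$ when $y\le0$, so Eq. (10) applies. Put $\phi=Gh_0$ and $\kappa=\phi(0)$, so that $\phi'(0)=\kappa$ as well. Writing $\chi$ for $\chi(0,\cdot)$, Eq. (17) becomes

$$h_0=\phi-\kappa\chi,\qquad \phi''=\phi-h_0=\kappa\chi.$$

For $y>0$, Eq. (9) gives $\chi'=\chi-\sqrt{3/2}\,\frac{d}{dy}\mathrm{erf}\sqrt{2y}$. Therefore $\phi'=\kappa\big[\chi+\sqrt{3/2}\,\mathrm{erf}\sqrt{2y}\big]$, and

$$h_0'=\kappa\sqrt{\tfrac32}\,\Big(1+\frac{d}{dy}\Big)\mathrm{erf}\sqrt{2y}.$$

Boundedness of $h_0(y)-y$ fixes $\kappa=\sqrt{2/3}$. Integrating from $h_0(0)=0$, we obtain

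$$\boxed{\,h_0(y)=\Big(y+\frac34\Big)\mathrm{erf}\sqrt{2y}+\sqrt{\frac{y}{2\pi}}\;e^{-2y}\,},\qquad y\ge0.\tag{18}$$

In particular, the mean speed at absorption tends to $3/(4\sqrt r)$ as $v_0\to\infty$.

*General resetting position.* Equation (10) gives $K_ah_0=\phi-\kappa\chi(a,\cdot)$. Consequently

$$h_a-h_0=K_a(h_a-h_0)+\kappa\,[\chi(0,\cdot)-\chi(a,\cdot)].$$

The function $h_a$ is nonnegative and nondecreasing by Eq. (3), so $h_a-h_0$ is bounded on the whole line. Also $K_a^n1=\mathbb P(\mathcal S_n)\to0$. Iterating, we get

$$h_a=h_0+\sqrt{\tfrac23}\,\sum_{n\ge0}K_a^n\big[\chi(0,\cdot)-\chi(a,\cdot)\big].\tag{19}$$

All terms are nonnegative, since $K_ah_0\ge K_0h_0$, so every truncation is a lower bound. The kernel of $K_a$ is the known Laplace-transformed half-line propagator of the RAP [12], integrated over the final position.

*Small and large rates.* In Appendix C we show that, for fixed $x_0>0$ and $v_0$,

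$$\mathcal A\sim\sqrt{\frac{2}{3\pi}}\;\frac{\mathcal H(x_0,v_0)}{r^{1/4}}\quad(r\to0),\qquad\qquad \mathcal A\sim\frac{r\,x_0}{\sqrt\pi\,\ln(r^3x_0^2)}\quad(r\to\infty).\tag{20}$$

The amplitude diverges at both ends. Thus, although the mean first passage time is always infinite, the probability of a very long search is smallest at intermediate rates.

### 3.3. When the waiting times have a power-law tail

We now assume the hypothesis of (iii). We first find the power of the velocity that is asymptotically conserved by $K$, and then convert it into a time exponent by the Lyapunov function method [16].

*The conserved power.* For $0<\gamma<\gamma_{\max}:=\min(1,2\beta+\frac12)$, define

$$g(u)=\mathbb E_{0,1}\big[(V_u^+)^\gamma;\,T_0>u\big],\qquad M(\gamma)=\int_0^\infty\frac{g(u)-1}{u^{1+\beta}}\,du.\tag{21}$$

In Appendix D we show that this integral converges absolutely and that, for every $x_0\ge0$,

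$$\mathbb E_{x_0,v}\big[(V_\tau^+)^\gamma;\,T_0>\tau\big]-v^\gamma=\big(\beta M(\gamma)+o(1)\big)\,v^\gamma S(v^2),\qquad v\to\infty.\tag{22}$$

The same holds with the extra restriction $\tau\le\Lambda v^2$ in the expectation, if $g(u)$ is replaced by $g(u)\mathbf 1_{u\le\Lambda}$ in Eq. (21). We call the resulting integral $M_\Lambda$. It tends to $M$ as $\Lambda\to\infty$.

To compute $M$, insert $\Gamma(1+\beta)u^{-1-\beta}=\int_0^\infty\lambda^\beta e^{-\lambda u}d\lambda$ and put $\lambda=y^2$. Scaling and Eq. (10) give the Laplace transform of $g$. With $z=2\beta-\gamma$, we find

$$\Gamma(1+\beta)M(\gamma)=\int_0^\infty y^{z-1}\Big[\int_0^\infty e^{-|y-w|}w^\gamma dw-2y^\gamma-\Gamma(1+\gamma)\chi(0,y)\Big]dy.\tag{23}$$

This Mellin transform is evaluated in Appendix D:

$$\Gamma(1+\beta)M(\gamma)=\Gamma(1+\gamma)\,\Gamma(z)\left[\frac{\sin\pi(\gamma-\beta)}{\sin\pi\beta}-R(z)\right].\tag{24}$$

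The singularity at $z=0$ is removable.

By Eq. (21), $M$ is convex in $\gamma$. By Eq. (24), it is negative for $\gamma\le\beta$. It is positive near $\gamma_{\max}$, as the two cases show:

- If $\beta\le\frac14$, then $z\downarrow-\frac12$, where $R\to\infty$ and $\Gamma(z)<0$.
- If $\beta>\frac14$, the right side of Eq. (24) tends to $\Gamma(z)[1-R(z)]$ with $z=2\beta-1$. This is positive, because $R(0)=1$ and $R'<0$.

Hence $M$ has exactly one zero, which we call $2\theta$. It lies in $(\beta,\gamma_{\max})$, and $M$ is negative below it and positive above it.

In this range $z<1$, and the right side of Eq. (24) equals

$$\frac{\pi\,\Gamma(1+\gamma)}{\Gamma(1-z)}\,\big[\Phi(z)-\cot\pi\beta\big].$$

So $\theta$ is the unique solution of Eq. (5).

To see that $\theta>\frac14$, note that $\mathcal H(X_u,V_u)$, stopped at $T_0$, is a nonnegative martingale (Appendix A). By Eq. (11), $\mathcal H(x,v)>\mathcal H(0,1)\sqrt v$ for $x,v>0$. Hence $g(u)<1$ when $\gamma=\frac12$, and $M(\frac12)<0$.

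*Upper bound on $\mathcal Q$.* Fix $0<\gamma<2\theta$. Choose $A\ge\max(1,x_0^{1/3})$ so large that the left side of Eq. (22) is at most $-c\,v^\gamma S(v^2)$ for $v\ge A$. Let $f(v)=(v^+)^\gamma+B$. For $v<A$, monotonicity gives

$$Kf(v)-f(v)\le A^\gamma-B\,\mathbb P_{x_0,A}(T_0\le\tau),$$

and the probability here is positive. For large $B$ we therefore have

$$Kf-f\le-cD,\qquad D(v)=\begin{cases}v^\gamma S(v^2),&v\ge A,\\ 1,&v<A.\end{cases}$$

Thus $f(W_n)\mathbf 1_{\mathcal S_n}$ is a nonnegative supermartingale. Its maximal inequality and its total drift give

$$\mathbb P\big(\exists n:\ \mathcal S_n\text{ occurs and }W_n>\sqrt t\big)\le Ct^{-\gamma/2},\qquad \sum_n\mathbb E\big[D(W_n);\mathcal S_n\big]\le C.\tag{25}$$

Consider the time spent alive in an interval that starts with velocity $v$, capped at $t$. Its mean is

$$J_t(v)=\int_0^tS(u)\,\mathbb P_{x_0,v}(T_0>u)\,du.$$

Let $A\le v\le\sqrt t$. The range $u\le v^2$ contributes at most $Cv^2S(v^2)$, by Karamata's theorem [15]. For $u\ge v^2$, scaling and Eq. (7) give

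$$\mathbb P_{x_0,v}(T_0>u)\le\mathbb P_{1,1}(T_0>u/v^2)\le C(v^2/u)^{1/4}.$$

Potter's bound [15] gives $S(u)\le CS(v^2)(v^2/u)^{\beta-\delta}$ for any $\delta>0$. Since $\beta+\frac14>\frac\gamma2$, the integrand is at most $CS(v^2)(v^2/u)^{\gamma/2}$. Altogether,

$$J_t(v)\le C\,t^{1-\gamma/2}D(v),\qquad v\le\sqrt t.\tag{26}$$

The case $v<A$ follows from the case $v=A$ by monotonicity.

If $T>t$ and the event in Eq. (25) does not occur, then the capped times of the intervals with $W_n\le\sqrt t$ add up to at least $t$. Markov's inequality and Eqs. (25) and (26) yield

$$\mathcal Q(t)\le Ct^{-\gamma/2}+\frac1t\sum_n\mathbb E\big[J_t(W_n);\,\mathcal S_n,\ W_n\le\sqrt t\big]\le Ct^{-\gamma/2}.\tag{27}$$

*Lower bound on $\mathcal Q$.* Fix $2\theta<\gamma<\gamma_{\max}$, and choose $\Lambda$ with $M_\Lambda(\gamma)>0$. Let $\tilde K$ be the operator (12) with the extra restriction $\tau\le\Lambda v^2$, and let $\tilde{\mathcal S}_n$ be the corresponding survival events.

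By Eq. (22), there is $A$ such that $\tilde K[(\cdot)^{+\gamma}](v)\ge v^\gamma$ for $v\ge A$, where $(\cdot)^{+\gamma}$ denotes $w\mapsto(w^+)^\gamma$. Put

$$f(v)=\big((v^+)^\gamma-A^\gamma\big)^+.$$

Then $\tilde Kf\ge f$ everywhere. For $v\ge A$ this follows from $\tilde K1\le1$, and for $v<A$ we have $f(v)=0$. Consequently

$$Z_n=f(W_n)\,\mathbf 1_{\tilde{\mathcal S}_n}\mathbf 1_{\{W_0,\dots,W_n>0\}}$$

is a submartingale.

Suppose first that $v_0>A$. For $L>v_0$, let $H$ be the time at which $V$ first hits $L$, and let $\sigma=\min\{n:t_n\ge H\}$. We have $Z_n\le L^\gamma$ for $n<\sigma$. If $Z_\sigma\ne0$, then $T\ge H$ and $t_\sigma-H\le\Lambda W_{\sigma-1}^2\le\Lambda L^2$. Therefore

$$Z_\sigma\le\mathbf 1_{\{T\ge H\}}\Big(L+\sup_{u\le\Lambda L^2}|V_{H+u}-L|\Big)^\gamma.$$

The stopped submartingale is thus dominated by an integrable variable. Optional stopping and the strong Markov property at $H$ give

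$$0<f(v_0)\le CL^\gamma\,\mathbb P(T\ge H).$$

After $H$, the velocity stays positive for a time $L^2$ with probability $\mathrm{erf}(\frac12)$. Taking $L=\sqrt t$, we obtain

$$\mathcal Q(t)\ge c\,t^{-\gamma/2}\tag{28}$$

at large $t$. The same bound holds for every admissible $v_0$, because $\mathcal S_1\cap\{W_1\ge A+1\}$ has positive probability. Letting $\gamma\to2\theta$ in Eqs. (27) and (28) proves Eq. (4).

*Behaviour of the exponent.* Equation (5) describes the curve $\theta(\beta)$ parametrically: $\cot\pi\beta=\Phi(z)$ and $\theta=\beta-z/2$. The two ends correspond to $z\downarrow-\frac12$ and $z\uparrow1$. Using $R(z)\sim 2\sqrt3/[\pi(1+2z)]$ at the first and $R(1)=\sqrt{3/2}-1$ at the second, we get

$$\begin{aligned}\theta&=\frac14+\Big(1-\frac{\sqrt3}{2}\Big)\beta+o(\beta),&&\beta\to0,\\ \theta&=\frac12-\Big(1-\sqrt{\tfrac38}\Big)(1-\beta)+o(1-\beta),&&\beta\to1.\end{aligned}\tag{29}$$

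The exponent thus joins the reset-free value of Eq. (7) to the finite-mean value of Eq. (3).

## 4. Conclusions

We have proved the $t^{-1/2}$ law observed in [5] for the RAP under partial resetting, and shown that it characterises waiting times of finite mean. For Poissonian resetting we found the amplitude in closed form at $x_0=0$, as a series for $x_0>0$, and asymptotically at small and large rates. For waiting times with tail index $0<\beta<1$, we obtained the exact persistence exponent, Eq. (5).

Some questions remain open. We have no closed form for $\mathcal A$ when $x_0>0$, and we have not shown that there is a unique best rate. In the power-law case we have determined the exponent, but not the factor $t^{o(1)}$ in Eq. (4).

## Appendix A. Derivation of Eqs. (8), (9) and (11)

Let $\psi_F(v)=\mathrm{Ai}(F^{1/3}v+F^{-2/3})$. Since $\psi_F''=(Fv+1)\psi_F$, the process $e^{-t-FX_t}\psi_F(V_t)$ is a bounded martingale up to $T_0$. The weight $F^{-7/6}e^{-2/(3F)}$ is integrable. Hence the integral in Eq. (8), which we call $\chi_*$, satisfies

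$$\chi_*(x,v)=\mathbb E_{x,v}\big[e^{-T_0}\chi_*(0,V_{T_0})\big].$$

It remains to show that $\chi_*(0,v)$ equals the right side of Eq. (9).

For $\rho>0$ we have $\int_{\mathbb R}e^{\rho w}\mathrm{Ai}(w)\,dw=e^{\rho^3/3}$. The same integral of $|\mathrm{Ai}|$ exceeds this by at most $C\rho^{-3/4}$, which justifies Fubini's theorem below. For $0<p<2$,

$$\int_{\mathbb R}e^{pv}\chi_*(0,v)\,dv=\frac1{\sqrt\pi}\int_0^\infty\frac{dF}{F^{3/2}}\,e^{-(2+3p-p^3)/(3F)}=\frac{\sqrt3}{(1+p)\sqrt{2-p}}.$$

The transform of $e^v\,\mathrm{erfc}\sqrt{3v^+}$ is $\frac1{1+p}+\frac1{1+p}\Big(\sqrt{\frac{3}{2-p}}-1\Big)$, which is the same. Both functions are continuous, so they coincide. This proves Eqs. (8) and (9).

For Eq. (11), write $1=\chi(0,0)$ and substitute $F=r^{-3/2}k$ in Eq. (8). The difference of Airy terms is bounded by $C\min(1,k^{1/3})$ uniformly in $r$, so dominated convergence applies. Positivity follows from Eq. (7), because

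$$1-\chi(r^{3/2}x,r^{1/2}v)\ge\mathbb E_{x,v}[1-e^{-rT_0}]\ge(1-e^{-1})\,\mathbb P_{x,v}(T_0>1/r).$$

Finally, each $e^{-kX_t}\mathrm{Ai}(k^{1/3}V_t)$ is a bounded martingale up to $T_0$. The bracket in Eq. (11) is at most $C\min(1,k^{1/3}|v|+kx)$ in modulus. By Fubini's theorem, $\mathcal H(X_t,V_t)$ stopped at $T_0$ is also a martingale.

## Appendix B. Derivation of Eq. (13) and the case of infinite mean

*Finite mean.* Cut the trajectory, continued beyond $T$, at the strict descending ladder epochs of the walk $W_n$. The increments in the resulting blocks are independent and identically distributed. Let $d_k$ be the largest drop of $V$, within block $k$, below its value at the start of that block.

Let $U(dy)$ be the expected number of indices $n$ before the first ladder epoch with $W_n-W_0\in dy$. By the duality lemma [17, Ch. XII], $U$ is the renewal measure of the ascending ladder heights. Hence $U([0,y])\le C(1+y)$.

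The largest drop $\Delta=\sup_{t\le\tau}(V_0-V_t)$ in one interval has $\mathbb E\Delta^2=2\,\mathbb E\tau$. Therefore

$$\mathbb E\,d_1\le\int U(dy)\,\mathbb E(\Delta-y)^+\le C\,\mathbb E[\Delta+\Delta^2]<\infty.$$

Let $N$ be the index of the block in which absorption occurs. On average, at most $C(1+v_0^+)$ blocks are needed for the ladder heights to become negative. Each later block causes absorption in its first interval with conditional probability at least $\mathbb P_{x_0,0}(T_0<\tau)>0$. So $\mathbb EN\le C(1+v_0^+)$.

We have $m\le v_0^-+\sum_{k\le N}d_k$, and the event $\{N\ge k\}$ depends only on the first $k-1$ blocks. Wald's identity now gives Eq. (13).

*Infinite mean.* By monotonicity and the remark preceding sec. 3.1, it suffices to treat $x_0=0$, $v_0=1$. Condition on the reset times. For each $n$ with $1\le t_n<\tau_{n+1}$ and $2t_n\le t$, require that:

1. $V>0$ on $[0,t_n]$, and $\sqrt{t_n}\le W_n\le2\sqrt{t_n}$;
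2. on $(t_n,2t_n]$ the velocity has a zero, $X$ stays positive, and $V_{2t_n}\ge\sqrt{t_n}$;
3. $V>0$ on $[2t_n,t]$.

By the reflection principle, the first requirement has probability at least $c/\sqrt{t_n}$, and the third has conditional probability at least $c\sqrt{t_n/t}$. The second has conditional probability at least $c$. To see this, rescale to $t_n=1$ and keep $V$ in a narrow tube around a path with one brief dip below zero.

Each of these events implies survival. They are disjoint for different $n$, because the first zero of $V$ lies in $(t_n,t_{n+1})$. With $u(y)=\sum_{n\ge0}\mathbb P(t_n<y)$, we conclude that

$$\liminf_{t\to\infty}\sqrt t\,\mathcal Q(t)\ge c\sum_n\mathbb P(1\le t_n<\tau_{n+1})\ge c\,\big[\mathbb E\,u(\tau)-u(1)\big].$$

It remains to show that $\mathbb E\,u(\tau)=\infty$, for which we follow Erickson [18]. Let $\mu(y)=\mathbb E[\tau\wedge y]$, which tends to infinity with $y$. Wald's identity gives $u(y)\ge y/\mu(y)$.

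The variables $(\tau\wedge y)/\mu(y)$ have mean one and tend to zero as $y\to\infty$. They are bounded by $\tau/\mu(\tau)$, since $\mu(y)$ and $y/\mu(y)$ are nondecreasing. By dominated convergence, $\tau/\mu(\tau)$ cannot be integrable. Hence $\mathbb E\,u(\tau)=\infty$.

## Appendix C. Derivation of $\mathcal A$ as $r\to0$ and $r\to\infty$ in Eq. (20)

We use the unit-rate variables of Eq. (16).

*Small $r$.* As $a\downarrow0$, the absorption time decreases pathwise to its value at $a=0$. By Eq. (13) and dominated convergence, $h_a\downarrow h_0$ pointwise. The functions $h_a$ are nondecreasing and $h_0$ is continuous, so the convergence is uniform on each half-line $(-\infty,L]$. For $y>L$, the difference $h_a-h_0$ is uniformly bounded while $h_0\ge L$. Hence

$$0\le h_a-h_0\le\delta(a)\,(1+h_0),\qquad \delta(a)\to0.$$

Equation (17) then gives

$$0\le h_a(y)-K_ah_0(y)\le\delta(a)\,\big[K_a1(y)+K_ah_0(y)\big].$$

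By Eq. (11), $K_a1(y)\le1-\chi(a,y)=O(r^{1/4})$. Moreover,

$$K_ah_0(y)=\kappa\,[1-\chi(a,y)]+O(|y|)\sim\kappa\,r^{1/4}\mathcal H(x_0,v_0).$$

Inserting this in Eq. (16) gives the first limit.

*Large $r$.* Now $a\to\infty$ and $y=O(a^{1/3})$, so we must show that $\mathbb E|V_T|\sim a/(2\ln a)$. Fix $0<\epsilon<1$.

For the upper bound, put $L=(1+\epsilon)a/(2\ln a)$ and choose $\rho$ with $2/(1+\epsilon)<\rho<2$. For $j\ge1$, consider the time window of length $a^\rho$ that begins when $V$ first hits $-L(1+j\epsilon)$. With probability $1-o(1)$, the velocity moves by less than $\epsilon L$ in this window, and so stays below $-L$.

Split the window into pieces of length $1+a/L$. Independently, each piece has a reset in its first unit of time and none afterwards with probability $(1-e^{-1})\,a^{-2/(1+\epsilon)}$. By the choice of $\rho$, some piece does so with probability $1-o(1)$, and the particle is then absorbed.

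By the strong Markov property,

$$\mathbb P\big(m\ge L[1+(j+1)\epsilon]\big)\le q^j,\qquad q=o(1).$$

Therefore $\mathbb E|V_T|\le\mathbb E\,m\le(1+2\epsilon+o(1))L$.

For the lower bound, put $t_*=a^{2+\epsilon}$ and $b=2\ln a/(1-\epsilon)$. Each of the following holds with probability $1-o(1)$:

- $T\le t_*$. Indeed $\mathbb E\,m=o(a)$, whereas $V$ hits $-a$ before $t_*$ with probability $1-o(1)$.
- No interval starting before $t_*$ is longer than $b$. The expected number of such intervals is $(1+t_*)e^{-b}=o(1)$.
- $V$ varies by less than $\sqrt a$ on every subinterval of $[0,t_*]$ of length $b$, by Gaussian tail bounds.

On these events the particle covers the distance $a$ in a time at most $b$ just before absorption. Hence $|V_T|\ge a/b-\sqrt a$. Letting $\epsilon\to0$ in both bounds gives the second limit.

## Appendix D. Derivation of Eqs. (22) and (24)

*Equation (22).* Let $g_\xi(u)=\mathbb E_{\xi,1}[(V_u^+)^\gamma;T_0>u]$. By scaling, the left side of Eq. (22) equals

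$$v^\gamma S(v^2)\int\big[g_\xi(u)-1\big]\,\nu_v(du),\qquad \xi=\frac{x_0}{v^3},\qquad \nu_v(du)=\frac{\mathbb P(\tau/v^2\in du)}{S(v^2)}.$$

Regular variation gives $\nu_v((u,\infty))\to u^{-\beta}$ for every $u>0$. We treat three ranges of $u$, uniformly in $\xi\le1$.

For $u\le1$ we have $|g_\xi(u)-1|\le Cu$. Indeed, outside an event of probability at most $Ce^{-c/u}$, the velocity stays within $\frac12$ of $1$ and the particle survives. In the Taylor expansion of $V_u^\gamma$ about $1$, the linear term averages to zero by symmetry. By Karamata's theorem, the range $u\le\epsilon$ therefore contributes $O(\epsilon^{1-\beta})$ as $v\to\infty$.

For $u\ge1$, Hölder's inequality and Eq. (7) give $g_\xi(u)\le C_\delta\,u^{\gamma/2-1/4+\delta}$ for every $\delta>0$. Since $\frac\gamma2-\frac14<\beta$, Potter's bound shows that the contribution of $u\ge1/\epsilon$ tends to zero with $\epsilon$, uniformly for large $v$.

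For $\epsilon\le u\le1/\epsilon$, note that $T_0$ has no atoms at positive times, because $X_u$ has a density. So each $g_\xi$ is continuous, and $g_\xi\downarrow g$ as $\xi\downarrow0$. The convergence is uniform on this range by Dini's theorem.

These three statements prove Eq. (22), its truncated version, and the absolute convergence in Eq. (21).

*Equation (24).* Fix $0<\gamma<1$. The bracket in Eq. (23) is $O(y^{\min(\gamma,1/2)})$ as $y\to0$ and $O(y^{\gamma-2})$ as $y\to\infty$. The integral is therefore analytic in the strip $-\min(\gamma,\frac12)<\mathrm{Re}\,z<2-\gamma$, which contains $z=2\beta-\gamma$. It suffices to evaluate it for $0<z<1-\gamma$. Put $\alpha=z+\gamma$.

The first two terms of the bracket equal $y^{1+\gamma}\int_{\mathbb R}e^{-y|1-w|}\,[(w^+)^\gamma-1]\,dw$. Their Mellin transform is

$$\Gamma(1+\alpha)\int_{\mathbb R}\frac{(w^+)^\gamma-1}{|1-w|^{1+\alpha}}\,dw=\Gamma(1+\alpha)\big[\mathrm B(1+\gamma,-\alpha)+\mathrm B(z,-\alpha)\big],$$

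where $\mathrm B$ is the analytically continued beta function. Here the ranges $w<0$, $0<w<1$ and $w>1$ give $-1/\alpha$, $\mathrm B(1+\gamma,-\alpha)+1/\alpha$ and $\mathrm B(z,-\alpha)$ respectively. The reflection formula for the gamma function reduces the result to

$$\Gamma(1+\gamma)\Gamma(z)\,\frac{\sin\pi\gamma-\sin\pi z}{\sin\pi\alpha}=\Gamma(1+\gamma)\Gamma(z)\,\frac{\sin\frac\pi2(\gamma-z)}{\sin\frac\pi2(\gamma+z)}.$$

For the third term, Eq. (9) and a standard integral for erfc give

$$\chi(0,y)=\frac2\pi\int_0^\infty\frac{e^{-y(2+3u^2)}}{1+u^2}\,du,\qquad y\ge0.$$

Its Mellin transform is $\Gamma(z)R(z)$. Combining the terms and continuing to $z=2\beta-\gamma$ gives Eq. (24).
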